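\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\Aut}{\mathrm{Aut}}

\title{The Failure of Entropy Suppression\\ in the Causal Set Path Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost all large causal sets consist of a few layers and resemble no spacetime. For a continuum to emerge, the path sum must remove them by destructive interference. The Benincasa--Dowker--Glaser (BDG) action has been argued to do this for all layered causal sets, over a range of couplings and regardless of boundary terms. In this work we disprove that conclusion. For every finite linear combination of interval abundances, and so for the BDG action in every dimension and at every coupling, there are boundary data whose amplitude on $n$ elements is at least $e^{cn^2}$ in modulus. The sum over \emph{all} labelled causal sets obeys such a bound for almost every value of three boundary couplings, while manifold-like causal sets contribute at most $e^{o(n^2)}$. We also find exact, exponentially growing asymptotics for three-layer orders with suitable fixed layer sizes, in the range where suppression was expected.
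\end{abstract}

\tableofcontents

\section{Introduction}

Any sum over discrete histories has to explain why it is not overwhelmed by histories that have no continuum approximation. In causal set theory \cite{blms,review} the histories are partial orders, and the difficulty is severe. There are $2^{n^2/4+o(n^2)}$ orders on $n$ elements, and almost all are the three-layer orders of Kleitman and Rothschild (KR) \cite{kr}. Behind them stands a hierarchy of other layered orders \cite{dhar,pst}. Manifold-like orders number only $e^{o(n^2)}$. The \emph{entropy problem} asks whether the phases $e^{iS/\hbar}$ can cancel this excess. The standard choice for $S$ is the discrete Einstein--Hilbert or Benincasa--Dowker--Glaser (BDG) action \cite{bd,dg,glaser}.

A series of papers has pointed to a positive answer. Loomis and Carlip \cite{lc} found a range of couplings in which two-layer orders are suppressed. They noted that atypical orders with more layers remained to be checked. Mathur, Singh and Surya \cite{mss} treated orders whose links join consecutive layers, for the \emph{link action}, which keeps only the first interval term of the BDG action. Carlip, Carlip and Surya \cite{ccs1,ccs2} then argued that the omitted terms are negligible for layered orders. The combined conclusion, as stated in \cite{carlip}, is that in this range all layered causal sets are strongly suppressed, with or without boundary terms. The sum over all orders has remained out of reach.

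In this work we show that the entropy is not cancelled. We consider every action that is a finite linear combination of interval abundances. For each of them, the sum over all labelled orders has modulus at least $e^{cn^2}$ for almost every choice of three boundary couplings. The large contributions come from three-layer orders. For the four-dimensional BDG action, throughout the range of \cite{lc}, we also evaluate the sum over the three-layer classes of \cite{dhar,mss} with suitable fixed layer sizes. No boundary term is involved there, and the result again grows exponentially in $n^2$. Even the link action fails once all orders are admitted. Our results on the total sum do not cover any prescribed value of the boundary couplings, such as zero, and we return to this point at the end.

The method is to sum first over the maximal elements. Each contributes the total amplitude $\Phi(Q)$ for adding one element to the remaining order $Q$. The sum is then controlled by the orders that maximise $|\Phi(Q)|$, provided that their contributions have a common phase and that departures from them are sufficiently costly. Summing over maximal elements is a classical device in the enumeration of orders \cite{erne}. Extremal one-step sums were used by Surya and Zalel \cite{sz} to control complex growth models, with the modulus taken inside the sum. Here it is outside, and the main work lies in two stability estimates that survive the cancellations.

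In Section \ref{setup.sec} we define the path sum and perform the sum over maximal elements. Section \ref{criterion.sec} gives a criterion for one family of orders to dominate. We apply it to general actions in Section \ref{stars.sec}, to three-layer classes in Section \ref{three.sec} and to the link action in Section \ref{link.sec}. Section \ref{total.sec} draws the consequences for the total sum, summarised in Corollary \ref{total.cor}, and works out a four-dimensional example. Section \ref{discussion.sec} discusses the scope of the results. Appendix \ref{defs.app} collects terminology, Appendix \ref{small.app} proves an estimate for polynomials, and Appendix \ref{unlab.app} treats unlabelled orders.

\section{The Causal Set Path Sum}
\label{setup.sec}

Let $\Omega_n$ be the set of orders on $[n]=\{1,\ldots,n\}$. As in \cite{kr,mss} the orders are labelled, so an isomorphism class $C$ is counted $n!/|\Aut\, C|$ times.

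\subsection{Interval Actions}

Let $N_j(C)$ be the number of pairs $x\prec y$ in $C$ with exactly $j$ elements strictly between them. Thus $N_0$ counts links. An \emph{interval action} is
\begin{equation}
S(C)/\hbar=\theta n+\sum_{j\geq0}\theta_jN_j(C),
\end{equation}
with real coefficients, finitely many of them non-zero. The BDG action has this form in every dimension. In four dimensions it is
\begin{equation}
S(C)/\hbar=\beta\,(n-N_0+9N_1-16N_2+8N_3),
\label{bdg.eq}
\end{equation}
where $\beta$ is proportional to the square of the discreteness length in Planck units. We drop the overall phase $e^{i\theta n}$ and give $C$ the weight
\begin{equation}
W(C)=\prod_{j\geq0}z_j^{N_j(C)},\qquad z_j=e^{i\theta_j},\qquad z\equiv z_0 .
\end{equation}
Let $K$ be the largest $j\geq1$ with $z_j\neq1$. If there is none, put $K=0$; the weight is then that of the link action.

A link that can be switched on or off, with no other effect on the weight, contributes a factor $1+z$. This is the source of the cancellations in \cite{lc,mss}, and the suppression range found there lies inside $|1+z|<1$.

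\subsection{Boundary Data}

The \emph{core} of $C$ is the order obtained by deleting its maximal elements. Let $F_0(C)$ be the number of maximal elements, and let $P_j(C)$ be the number of elements of the core with exactly $j$ predecessors. Counts of this kind give the boundary volumes and the Gibbons--Hawking--York terms of a causal set \cite{bdjs}. Our $P_j$ differs from that of \cite{bdjs} in one respect: a maximal element is assigned only to the final boundary.

Write $\Psi_n(p_0,p_1,m)$ for the sum of $W(C)$ over all $C\in\Omega_n$ with $(P_0,P_1,F_0)=(p_0,p_1,m)$. The path sum with boundary couplings $\gamma\in\mathbb R^3$ is
\begin{equation}
Z_n(\gamma)=\sum_{C\in\Omega_n}W(C)\,e^{i(\gamma_0P_0+\gamma_1P_1+\gamma_2F_0)}
=\sum_{p_0,p_1,m}\Psi_n(p_0,p_1,m)\,e^{i(\gamma_0p_0+\gamma_1p_1+\gamma_2m)} .
\label{Z.eq}
\end{equation}

A typical sprinkling into a fixed spacetime region has $o(n^2)$ links (see \cite{gs1} for the precise rate in flat spacetime). An order is determined by its links, so there are at most $\sum_{l\leq L}\binom{n^2}{l}$ orders with at most $L$ links. This is $e^{o(n^2)}$ when $L=o(n^2)$. Manifold-like orders can therefore dominate only if the other orders contribute at most $e^{o(n^2)}$ in total. It is this weak form of suppression that we will show to fail.

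\subsection{Summing over the Maximal Elements}

Suppose that a new maximal element is added to an order $Q$, with the down-set $D$ as its past. The intervals of $Q$ are unchanged. The interval between $x\in D$ and the new element has $h_D(x)=|\{y\in D: x\prec y\}|$ elements. The total amplitude for this step is thus
\begin{equation}
\Phi(Q)=\sum_{D}\ \prod_{x\in D}z_{h_D(x)},
\end{equation}
where $D$ runs over all down-sets of $Q$, including the empty one. Both $W$ and $\Phi$ are multiplicative over disjoint unions.

\begin{lemma}\label{core.lem}
Let $\cQ$ be a class of orders on $[a]$ which is closed under relabelling, and let $n=a+m$ with $m\geq 1$. The sum of $W(C)$ over all $C\in\Omega_n$ whose core is isomorphic to a member of $\cQ$ is
\begin{equation}
Z(\cQ,m)=\binom nm\sum_{Q\in\cQ}W(Q)\sum_{T\subseteq\max Q}(-1)^{|T|}\,\Phi(Q-T)^m .
\label{core.eq}
\end{equation}
\end{lemma}

\begin{proof}
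Choose an $m$-element set $Y$, an order $Q$ on its complement, and a down-set $D_y$ of $Q$ as the past of each $y\in Y$. This defines an order of weight $W(Q)\prod_y\prod_{x\in D_y}z_{h_{D_y}(x)}$. Its set of maximal elements is exactly $Y$ iff every maximal element of $Q$ lies in some $D_y$. The down-sets of $Q$ that avoid $T\subseteq\max Q$ are the down-sets of $Q-T$. Inclusion--exclusion gives the formula.
\end{proof}

An order $Q$ of height at most two is a bipartite graph between its set $X$ of minimal elements and the set $M$ of its other elements. Write $\Gamma(x)$ for the set of neighbours of $x$. Grouping down-sets by $E=D\cap M$ gives
\begin{equation}
\Phi(Q)=\sum_{E\subseteq M}z^{|E|}\prod_{x\in X}\varphi\bigl(|E\cap\Gamma(x)|\bigr),
\qquad \varphi(0)=1+z,\quad \varphi(j)=z_j\ \ (j\geq1).
\label{bip.eq}
\end{equation}
Indeed $x$ is forced into $D$ if $E$ meets $\Gamma(x)$, and is optional otherwise.

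A \emph{$k$-star} is a root lying below $k$ mutually unrelated leaves, where $k\geq0$. It has weight $z^k$, and its value of $\Phi$ is
\begin{equation}
f_k=\sum_{j=0}^k\binom kjz^j\varphi(j)=(1+z)^k+\sum_{j=0}^K\binom kjz^j\bigl(\varphi(j)-1\bigr).
\label{star.eq}
\end{equation}
When $|1+z|<1$ the first term decays exponentially in $k$. When $K\geq1$ the second is a polynomial in $k$ of degree exactly $K$, and it grows. This is the reason why the higher interval terms cannot be neglected.

\section{Unsuppressed Contributions to the Path Sum}
\label{results.sec}

We first reduce the evaluation of Eqn.~(\ref{core.eq}) to an inequality for $\Phi$. Theorems \ref{stars.thm}, \ref{three.thm} and \ref{link.thm} then establish this inequality for successively larger classes of cores: unions of stars, orders of height at most two, and arbitrary orders. All constants may depend on the action.

\subsection{A Criterion for Dominance}
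\label{criterion.sec}

Fix a connected order $R$ with $\Phi(R)\neq0$. Let $\tau(Q)$ be the least number of elements whose deletion from $Q$ leaves a disjoint union of copies of $R$, possibly empty. For every set $U$ of elements,
\begin{equation}
\tau(Q-U)\geq\tau(Q)-|U| .
\label{lip.eq}
\end{equation}
The \emph{defect} of a pair $(Q,T)$ in Eqn.~(\ref{core.eq}) is $t=|T|+\tau(Q-T)$. For $a=g|R|$ with $g\geq1$, let $\nu=a!/(g!\,|\Aut\,R|^g)$ be the number of disjoint unions of $g$ copies of $R$ on $[a]$.

\begin{theorem}\label{criterion.thm}
Let $\cQ$ contain these unions. Suppose that there are $\delta>0$ and $H$ such that, for every $t\geq 1$, at most $\nu H^t$ pairs have defect $t$, and each of them satisfies
\begin{equation}
|\Phi(Q-T)|\leq|\Phi(R)|^g\,e^{-\delta t}.
\label{stab.eq}
\end{equation}
If $He^{-\delta m}\leq1/2$, then
\begin{equation}
Z(\cQ,m)=\frac{n!}{m!\,g!\,|\Aut\,R|^g}\,W(R)^g\,\Phi(R)^{gm}\,(1+\vartheta),\qquad|\vartheta|\leq2He^{-\delta m}.
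\end{equation}
One can always take $H=6^a$. With this choice the condition on $m$ holds, and $|\vartheta|\leq2e^{-\delta m/2}$, whenever $m\geq4a/\delta$.
\end{theorem}

\begin{proof}
There are $\nu$ pairs of defect zero, and each contributes $W(R)^g\Phi(R)^{gm}$ to the double sum in Eqn.~(\ref{core.eq}). Relative to their total, the other pairs contribute at most $\sum_{t\geq1}(He^{-\delta m})^t\leq2He^{-\delta m}$.

If $(Q,T)$ has defect $t$, there is a $t$-element set $U\supseteq T$ such that $Q-U$ is a union of copies of $R$. There are at most $(2a)^t$ choices for $U$ and $T$. There are at most $\nu$ choices for $Q-U$, since adding fixed copies of $R$ on $U$ maps them injectively to unions on $[a]$. There are at most $3^{at}$ choices for the relations involving $U$. As $2a\leq2^a$, we may take $H=6^a$. Finally $m\geq4a/\delta$ gives $6^ae^{-\delta m}\leq e^{-\delta m/2}\leq1/2$.
\end{proof}

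\subsection{General Interval Actions}
\label{stars.sec}

The growth rate per element that can be achieved with stars is
\begin{equation}
\kappa=\sup_{k\geq0}|f_k|^{1/(k+1)} .
\end{equation}

\begin{theorem}\label{stars.thm}
Consider any interval action with $(z,K)\neq(-1,0)$. Then $\kappa>1$ and the supremum is attained. Let $r$ be the least $k$ that attains it. There is a $\delta>0$ such that, for $n=(r+1)g+m$ large, $g\geq1$ and $m\geq n/2$,
\begin{equation}
\Psi_n(g,rg,m)=\frac{n!}{m!\,g!\,r!^{\,g}}\;z^{rg}f_r^{\,gm}\,\bigl(1+O(n^2e^{-\delta n/2})\bigr).
\end{equation}
In particular, $g=\lfloor n/(2r+2)\rfloor$ gives $|\Psi_n|=\kappa^{n^2/4+O(n\ln n)}$.
\end{theorem}

We separate out the required properties of the numbers $f_k$.

\begin{claim}\label{tangent.claim}
If $(z,K)\neq(-1,0)$, then $\kappa>1$ and the supremum is attained. Moreover there are $A,B>1$ and $\delta>0$, with $e^\delta\leq\min(A,B)$, such that
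\begin{equation}
|f_r|=AB^r,\qquad|f_k|\leq AB^ke^{-\delta(k+1)}\quad(k\neq r).
\label{tangent.eq}
\end{equation}
\end{claim}

\begin{proof}
Put $\rho=|1+z|=|f_0|$. If $\rho>1$ then $\kappa>1$. If $\rho\leq1$ and $K\geq1$, then $|f_k|\to\infty$ by Eqn.~(\ref{star.eq}). If $K=0$ and $z\neq-1$, then $|f_1|=|1+2z|>1$. Thus $\kappa>1$ in all cases.

Eqn.~(\ref{star.eq}) also gives $\limsup_k|f_k|^{1/(k+1)}\leq\max(\rho,1)$. The supremum is therefore attained if $\kappa>\max(\rho,1)$. Otherwise $\kappa=\rho$, and it is attained at $k=0$.

Take $B>\kappa$ and $A=\kappa(\kappa/B)^r$, so that $|f_r|=AB^r$. For $k>r$ we have $|f_k|\leq\kappa^{k+1}=AB^k(\kappa/B)^{k-r}$, where $k-r\geq(k+1)/(r+2)$. For the finitely many $k<r$ we have $|f_k|<\kappa^{k+1}$. If $B$ is close enough to $\kappa$, it follows that $|f_k|<AB^k$ for these $k$, and that $A>1$. Any sufficiently small $\delta$ now works.
\end{proof}

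\begin{proof}[Proof of Theorem \ref{stars.thm}]
The core has $a=(r+1)g=P_0+P_1$ elements, so each of them has at most one predecessor. Hence $\cQ$ is the class of disjoint unions of $g$ stars with $rg$ leaves in total. Let $R$ be the $r$-star.

Each $Q-T$ is again a union of stars, say with $k_1,\ldots,k_{g'}$ leaves, and $\tau(Q-T)\leq\sum_{k_i\neq r}(k_i+1)$. By Eqn.~(\ref{tangent.eq}),
\begin{equation}
|\Phi(Q-T)|\leq A^{g'}B^{\sum k_i}e^{-\delta\tau(Q-T)}\leq A^gB^{rg}e^{-\delta|T|-\delta\tau(Q-T)},
\end{equation}
because each element of $T$ removes a factor $A$ or $B$. This is Eqn.~(\ref{stab.eq}).

In this class we can take $H=2a^2$. For $r=0$ this is clear, since $Q$ must be the antichain. For $r\geq1$, choose $U$ as in the proof of Theorem \ref{criterion.thm}. No leaf outside $U$ has its root in $U$, since it would then be isolated in $Q-U$. So $Q$ is determined by $Q-U$ and by the predecessor, if any, of each element of $U$. This replaces the factor $3^{at}$ by $a^t$, and Theorem \ref{criterion.thm} completes the proof.
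\end{proof}

\subsection{Three-Layer Orders}
\label{three.sec}

In Theorem \ref{stars.thm} the boundary data forced the core to be a union of stars. We now show that stars also dominate when the links between the two lower layers are arbitrary. Let $n=g+b+m$, and consider the following three classes, each with a parameter $\omega$.

\begin{enumerate}
\item[(a)] All orders in $\Omega_n$ of height at most three with $P_0=g$ and $F_0=m$. Here $\omega=1+z$.
\item[(b)] All orders on fixed layers $X,M,Y$ of sizes $g,b,m$ in which every link goes from $X$ to $M$ or from $M$ to $Y$. These are the pseudo-quasi-layer orders with fixed filling fractions of \cite{mss}. Here $\omega=1$.
\item[(c)] All orders on the same layers in which each layer is an antichain, every relation goes upwards, and all of $X$ precedes all of $Y$. These are the three-layer orders of \cite{dhar,pst}, with fixed layers. Here $\omega=z$.
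\end{enumerate}

In this subsection Eqns.~(\ref{bip.eq}) and (\ref{star.eq}) are used with $\varphi(0)=\omega$. For the link action the sum over class (b) is exactly $(1+z)^{b(g+m)}$, which is exponentially small when $|1+z|<1$. Any non-trivial higher interval term reverses this.

\begin{theorem}\label{three.thm}
Suppose that $|1+z|\leq1$ and $K\geq1$. For each of the three classes there are $r\geq1$ and $\delta>0$, with $|f_r|>1$, such that the following holds. If $g\geq1$, $b=rg$ and $m\geq4(g+b)/\delta$, then the sum of $W(C)$ over the class is
\begin{equation}
\cN\,z^{b}f_r^{\,gm}\,(1+\vartheta),\qquad|\vartheta|\leq2e^{-\delta m/2}.
\end{equation}
Here $\cN=n!/(m!\,g!\,r!^{\,g})$ in class {\rm(a)}, and $\cN=b!/r!^{\,g}$ in classes {\rm(b)} and {\rm(c)}. When $m/g$ is fixed, every layer holds a positive fraction of the elements and the sum grows exponentially in $n^2$.
\end{theorem}

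The proof rests on an induction over bipartite graphs $G$ with sides $X$ and $M$. To close the induction we give each $x\in X$ a \emph{shift} $s_x\in\{0,\ldots,K\}$, which counts neighbours already placed in $E$. Define
\begin{equation}
\Phi(G,s)=\sum_{E\subseteq M}z^{|E|}\prod_{x\in X}\varphi\bigl(s_x+|E\cap\Gamma(x)|\bigr).
\end{equation}
Let $\tau(G)$ be the least number of vertices whose deletion leaves a disjoint union of $r$-stars with roots in $X$. It satisfies Eqn.~(\ref{lip.eq}).

\begin{lemma}\label{bip.lem}
Under the hypotheses of Theorem \ref{three.thm} there are $r\geq1$, $A\geq9$, $\eta\in(0,1)$ and $0<2\delta\leq\epsilon<1$ such that $|f_r|=Ae^{\epsilon r}$ and, for all $G$ and $s$,
\begin{equation}
|\Phi(G,s)|\leq\Lambda(G,s)\equiv e^{\epsilon|M|-\delta\tau(G)}\prod_{x\in X}A\eta^{s_x}.
\end{equation}
\end{lemma}

\begin{proof}
We begin by choosing the constants. A $k$-star whose root has shift $s$ has the value
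\begin{equation}
f_k^{(s)}=(1+z)^k+\sum_{j=0}^{K-s}\binom kjz^j\bigl(\varphi(s+j)-1\bigr).
\end{equation}
Hence $|f^{(s)}_k|=O((k+1)^{K-s})$, while $|f_k|/k^K$ has a positive limit. For small $\epsilon>0$ put
\begin{equation}
A=\max_k|f_k|e^{-\epsilon k},\qquad\eta=\epsilon^{2/3}.
\end{equation}
Taking $k=\lceil1/\epsilon\rceil$ shows that $A\geq c_1\epsilon^{-K}$. Also $|f_k^{(s)}|e^{-\epsilon k/2}\leq c_2\epsilon^{-(K-s)}$ for all $k$. Here $c_1,c_2>0$ do not depend on $\epsilon$. Since $A\eta^s\geq c_1\epsilon^{-(K-s)-s/3}$, every sufficiently small $\epsilon$ satisfies
\begin{equation}
A\eta^K\geq9,\qquad1+\eta^2\leq e^{\epsilon/2},\qquad
|f^{(s)}_k|\leq A\eta^se^{\epsilon k/2-1}\quad(1\leq s\leq K,\ k\geq0).
\label{const.eq}
\end{equation}
The maximum defining $A$ is attained more than once for only countably many $\epsilon$. Fix a small $\epsilon$ for which it is attained only at $k=r$. As $|f_0|=|\omega|\leq1<A$, we have $r\geq1$. Because $f_k$ grows polynomially, we can choose $0<\delta\leq\epsilon/2$ such that
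\begin{equation}
|f_k|\leq Ae^{\epsilon k-\delta(k+1)}\qquad(k\neq r).
\label{gap.eq}
\end{equation}

We now use induction on the number of vertices, writing $\Lambda=\Lambda(G,s)$. The empty graph is covered by the third case below.

\emph{Case 1: some $x$ has $s_x=K$.} Its factor is $\varphi(K)$ if $E$ avoids $\Gamma(x)$, and is $1$ otherwise. Therefore
\begin{equation}
\Phi(G,s)=\Phi(G-x,s)+\bigl(\varphi(K)-1\bigr)\,\Phi\bigl(G-x-\Gamma(x),s\bigr).
\end{equation}
By induction and Eqn.~(\ref{lip.eq}),
\begin{equation}
|\Phi(G,s)|\leq\frac{e^\delta\Lambda}{A\eta^K}\Bigl(1+2e^{-(\epsilon-\delta)|\Gamma(x)|}\Bigr)\leq\frac{3e}{9}\,\Lambda\leq\Lambda .
\end{equation}

\emph{Case 2: all $s_x<K$, and some $v\in M$ has degree $d\geq2$.} Let $s'$ be obtained from $s$ by adding $1$ on $\Gamma(v)$. Splitting the sum according to whether $v\in E$ gives $\Phi(G,s)=\Phi(G-v,s)+z\,\Phi(G-v,s')$. Hence
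\begin{equation}
|\Phi(G,s)|\leq e^{-\epsilon+\delta}(1+\eta^d)\Lambda\leq e^{-\epsilon/2}(1+\eta^2)\Lambda\leq\Lambda .
\end{equation}

\emph{Case 3: every vertex of $M$ has degree at most one.} Let $i_0$ of them be isolated, and let $k_x$ be the degree of $x\in X$. Then
\begin{equation}
\Phi(G,s)=(1+z)^{i_0}\prod_xf^{(s_x)}_{k_x},\qquad\tau(G)\leq i_0+\sum_{k_x\neq r}(k_x+1).
\end{equation}
Each isolated vertex of $M$ contributes at most $1\leq e^{\epsilon-\delta}$ in modulus. A root with $s_x=0$ and $k_x=r$ contributes $Ae^{\epsilon r}$. By Eqns.~(\ref{const.eq}) and (\ref{gap.eq}), every other root contributes at most $A\eta^{s_x}e^{\epsilon k_x-\delta(k_x+1)}$. The product of these bounds is at most $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three.thm}]
Take the constants of Lemma \ref{bip.lem} and put $a=g+b$. Note that $|f_r|=Ae^{\epsilon r}>1$.

In class (a), $\cQ$ consists of the orders on $[a]$ of height at most two with $g$ minimal elements. Let $R$ be the $r$-star. Since $r\geq1$, the two definitions of $\tau$ agree. Apply Lemma \ref{bip.lem} to $Q-T$ with $s=0$. Each element of $T$ removes a factor $A$ or $e^\epsilon$ from the bound, and both are at least $e^\delta$. This gives Eqn.~(\ref{stab.eq}), and Theorem \ref{criterion.thm} applies.

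In classes (b) and (c), an order is specified by a bipartite graph $G$ on $X,M$ and by the set $E_y\subseteq M$ of elements below each $y\in Y$. A pair $x\in X$, $y\in Y$ with $|E_y\cap\Gamma(x)|=j\geq1$ has weight $z_j$. If $j=0$, the pair is unrelated in (b) and is a link in (c), so its weight is $\omega$. The sum is therefore
\begin{equation}
\sum_Gz^{e(G)}\,\Phi(G,0)^m,
\end{equation}
where $e(G)$ is the number of edges. There are $\cN$ graphs with $\tau(G)=0$, and each contributes $z^bf_r^{gm}$. At most $\cN a^t2^{at}\leq\cN6^{at}$ graphs have $\tau(G)=t$, as one sees by choosing the deleted vertices, their edges and the remaining stars. For each of them $|\Phi(G,0)|\leq|f_r|^ge^{-\delta t}$. Summing over $t\geq1$ as in Theorem \ref{criterion.thm} gives the bound on $\vartheta$.
\end{proof}

\subsection{The Link Action}
\label{link.sec}

For $K=0$ we can allow an arbitrary core. Let $\Psi_n(m)$ be the sum of $z^{N_0(C)}$ over \emph{all} $C\in\Omega_n$ with $m$ maximal elements. This is a Lorentzian analogue, with no restriction on the dimension or the initial boundary, of the wave function studied in \cite{gs2}. Put
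\begin{equation}
\lambda=\max_{l\geq1}|1+lz|^{1/l}.
\end{equation}
Taking $l=5$ shows that $\lambda\geq4^{1/5}$. Since $(1+l)^{1/l}<4^{1/5}$ for $l\geq8$, the maximum occurs at some $l\leq7$. A tie between $l\neq l'$ equates two polynomials in $\cos\theta_0$ of degrees $l'$ and $l$. The maximiser is therefore unique for all but finitely many $z$. For $z=-1$ it is unique and equal to $5$.

\begin{theorem}\label{link.thm}
Let $K=0$ and suppose that the maximiser $k$ is unique. There is a $\delta>0$ such that, for $n=kg+m$, $g\geq1$ and $m\geq4kg/\delta$,
\begin{equation}
\Psi_n(m)=\frac{n!}{m!\,g!}\;z^{(k-1)g}\,(1+kz)^{gm}\,(1+\vartheta),\qquad|\vartheta|\leq2e^{-\delta m/2}.
\end{equation}
\end{theorem}

A down-set is determined by its maximal elements, which form an antichain. So $\Phi(Q)=I(G)$, where $G$ is the comparability graph of $Q$ and $I(G)=\sum_Ez^{|E|}$ is summed over the independent sets of $G$. The bound $|I(G)|\leq\lambda^{|G|}$ follows from Zykov symmetrisation \cite{zykov}, in the form used by Bollob\'as \cite{bollobas}; for $z=-1$ see also \cite{adamaszek}. We need a stability version, and obtain it by randomising the symmetrisation. Let $\tau(G)$ be the least number of vertices whose deletion leaves a disjoint union of $k$-cliques.

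\begin{lemma}\label{ind.lem}
There is a $\delta>0$ such that $|I(G)|\leq\lambda^{|G|}e^{-\delta\tau(G)}$ for every graph $G$, where $|G|$ is the number of vertices.
\end{lemma}

\begin{proof}
For a set $U$ of vertices with a distinguished \emph{leader} $w\in U$, define
\begin{equation}
J(U,w)=I(G-U)+|U|\,z\,I\bigl(G-U-\Gamma(w)\bigr).
\end{equation}
Let $u\in\Gamma(w)\setminus U$, $U'=U\cup\{u\}$ and $l=|U|$. We have $G-U-\Gamma(w)=G-U'-\Gamma(w)$ and $I(G-U)=I(G-U')+zI(G-U'-\Gamma(u))$. It follows that
\begin{equation}
J(U,w)=\frac{l}{l+1}\,J(U',w)+\frac1{l+1}\,J(U',u).
\label{mart.eq}
\end{equation}
Start from $U=\{v\}$, for which $J=I(G)$. As long as the leader has a neighbour outside $U$, add one such neighbour to $U$, and make it the leader with probability $1/(l+1)$. When the process stops, $\Gamma(w)\subseteq U$. By Eqn.~(\ref{mart.eq}) the expectation of $J$ is conserved, so the final set $U$ satisfies
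\begin{equation}
I(G)=\mathbb E\bigl[(1+|U|z)\,I(G-U)\bigr].
\label{exp.eq}
\end{equation}
The vertex $v$ remains the leader up to size $l\leq|\Gamma(v)|+1$ with probability $1/l$.

Suppose that $\tau(G)>0$. We show that the process can be arranged to end with $|U|\neq k$ with probability at least $p=(k+1)^{-2}$. If some $v$ has $|\Gamma(v)|+1\neq k$, start there. With probability at least $1/(k+1)$ it remains the leader up to size $\min(|\Gamma(v)|+1,k+1)$, and the final size is then different from $k$. Otherwise $G$ is $(k-1)$-regular and is not a union of cliques, so it contains an induced path $v,u,u'$. Start at $v$ and, while $v$ is the leader, add $u$ last among its neighbours. With probability $1/((k-1)k)$, $v$ remains the leader up to size $k-1$ and is then replaced by $u$. At that moment $u'\notin U$, so the final size exceeds $k$.

Put $\rho_l=|1+lz|\lambda^{-l}$. Then $\rho_k=1$, $\rho_l<1$ for $l\neq k$, and $\rho_l$ decays exponentially. Hence there is a $q<1$ such that, for all sufficiently small $\delta$, we have $\rho_le^{\delta l}\leq q$ for every $l\neq k$. Choose such a $\delta$ with $(1-p)e^{\delta k}+pq\leq1$.

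We finish by induction on $|G|$. If $\tau(G)=0$ the bound is an equality. Otherwise Eqns.~(\ref{exp.eq}) and (\ref{lip.eq}) give
\begin{equation}
|I(G)|\leq\lambda^{|G|}e^{-\delta\tau(G)}\,\mathbb E\bigl[\rho_{|U|}e^{\delta|U|}\bigr],
\end{equation}
and the expectation is at most $(1-p)e^{\delta k}+pq\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{link.thm}]
Let $R$ be the $k$-chain, so that $W(R)=z^{k-1}$, $\Phi(R)=1+kz$ and $|\Aut\,R|=1$. Let $\cQ$ consist of all orders on $[kg]$. An order is a union of $k$-chains iff its comparability graph is a union of $k$-cliques, so the two meanings of $\tau$ agree. Decrease $\delta$ if necessary so that $e^\delta\leq\lambda$. Lemma \ref{ind.lem}, applied to $Q-T$, then gives Eqn.~(\ref{stab.eq}), and Theorem \ref{criterion.thm} applies.
\end{proof}

\subsection{The Total Sum and a Four-Dimensional Example}
\label{total.sec}

The amplitudes we have evaluated are Fourier coefficients of the path sum as a function of the boundary couplings. They can be cancelled by the other coefficients only for exceptional values of these couplings.

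\begin{corollary}\label{total.cor}
In each of the following cases there is a $c>0$ such that, for Lebesgue almost every value of the free boundary couplings, the sum has modulus at least $e^{cn^2}$ for all sufficiently large $n$.
\begin{enumerate}
\item The sum $Z_n(\gamma_0,\gamma_1,\gamma_2)$, for \emph{every} interval action. If $(z,K)\neq(-1,0)$, any $c<\frac14\ln\kappa$ is allowed.
\item The sum $Z_n(\gamma_0,0,\gamma_2)$ restricted to orders of height at most three, when $|1+z|\leq1$ and $K\geq1$.
\item The sum $Z_n(0,0,\gamma_2)$ for the link action, at all but finitely many $z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each sum is a polynomial of degree at most $n$ in each free variable $e^{i\gamma_j}$. By Lemma \ref{small.lem} it suffices to find a coefficient of modulus at least $e^{c'n^2}$, with $c'>c$, for every large $n$. In the first case this is Theorem \ref{stars.thm}, unless $(z,K)=(-1,0)$. In the second and third cases use Theorems \ref{three.thm} and \ref{link.thm}, with $g=\lfloor\alpha n\rfloor$ for a small fixed $\alpha>0$. Finally, if $(z,K)=(-1,0)$, then Theorem \ref{link.thm} applies with $k=5$. As $\Psi_n(m)$ is a sum of at most $(n+1)^2$ amplitudes $\Psi_n(p_0,p_1,m)$, one of these is large enough.
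\end{proof}

In the first and third cases, the contribution of any family of orders with $o(n^2)$ links is thus smaller than the total by a factor $e^{-cn^2+o(n^2)}$ or less.

Consider now the action of Eqn.~(\ref{bdg.eq}). Here $z=e^{-i\beta}$ and $(z_1,z_2,z_3)=(z^{-9},z^{16},z^{-8})$. If $z_1=z_3=1$ then $z=1$, so $K\geq1$ whenever $z\neq1$. Theorem \ref{stars.thm} therefore applies at every $\beta$, and Theorem \ref{three.thm} applies throughout the range of \cite{lc}. Being a supremum of continuous periodic functions, $\kappa(\beta)$ is lower semicontinuous and attains its minimum. A single $c>0$ thus works for all $\beta$ in the first case of Corollary \ref{total.cor}.

The value $\beta=\pi$ is instructive. There $1+z=0$, so the cancellation between two-layer orders is as strong as it can be. We have $z_0=z_1=-1$ and $z_2=z_3=1$. With $\varphi(0)=1+z$, Eqn.~(\ref{star.eq}) gives $f_0=0$ and $f_k=2k-1$ for $k\geq1$. Hence $r=3$ and $\kappa=5^{1/4}$. For $n$ divisible by $8$,
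\begin{equation}
\bigl|\Psi_n(n/8,\,3n/8,\,n/2)\bigr|=5^{\,n^2/16+O(n\ln n)} .
\end{equation}
The logarithm of this amplitude is about $58\%$ of the full entropy $\frac14n^2\ln2$.

The factor $5$ can be checked by hand. A $3$-star has nine down-sets. The empty set has weight $1$ and the root alone has weight $-1$. The six down-sets with one or two leaves have weight $1$, and the whole star has weight $-1$. For the link action the same nine terms would sum to $-1$.

\section{Discussion}
\label{discussion.sec}

We have shown that every interval action leaves amplitudes of size $e^{cn^2}$, and that for almost all boundary couplings they survive in the sum over all labelled causal sets. Appendix \ref{unlab.app} shows that passing to unlabelled orders does not help, outside at most a countable set of values of $z$. In that case the symmetric two-layer orders already give such a contribution.

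The example above shows why the reduction to the link action fails. There are about $9^{n^2/16}$ orders whose core is a given union of $n/8$ three-leaved stars, and in most of them $N_1$, $N_2$ and $N_3$ are all of order $n^2$. The estimate of \cite[Section 4.3]{ccs1}, which would exclude such orders, treats the sizes of different intervals as independent. These orders are indeed a vanishing fraction of the three-layer orders. That does not make them negligible in an oscillatory sum, once the typical orders have cancelled.

Several questions remain open. Corollary \ref{total.cor} does not decide the total sum at a prescribed $\gamma$, whether $\gamma=0$ or the boundary terms proposed in \cite{bdjs}. Suppression at a given $\gamma$ would require amplitudes with different boundary data to cancel to a relative accuracy of $e^{-cn^2}$. Theorem \ref{stars.thm} uses our convention that maximal elements are not counted in $P_j$, whereas Theorem \ref{link.thm} and classes (b) and (c) of Theorem \ref{three.thm} do not. We make no claim about KR orders in the strict sense, whose layer sizes and link densities are prescribed and differ from ours. Nor do we treat smeared actions, which involve infinitely many $N_j$.

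Finally, all our large amplitudes have a final boundary containing a fixed fraction of the elements. It is still possible that manifold-like orders dominate when the boundaries are constrained to be small. Establishing this would require control of the atypical layered orders within such a sector.

\appendix

\section{Terminology}
\label{defs.app}

\begin{itemize}
\item An \emph{order}, or finite causal set, is a finite set with a transitive and irreflexive relation $\prec$. The \emph{predecessors} of $y$ are all the elements $x\prec y$.
\item A \emph{link} is a pair $x\prec y$ with no element between them.
\item A \emph{chain} is a set of pairwise related elements, and an \emph{antichain} is a set of pairwise unrelated elements. The \emph{height} is the size of a largest chain.
\item A \emph{down-set} is a subset containing all the predecessors of each of its elements.
\item $\max Q$ is the set of maximal elements of $Q$, and $Q-U$ is the order induced on the complement of $U$. In a \emph{union} of orders, different components are unrelated.
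\item The \emph{comparability graph} joins every related pair. An order is \emph{connected} if this graph is.
\end{itemize}

\section{Small Values of Polynomials on a Torus}
\label{small.app}

The following is an elementary estimate of a standard kind.

\begin{lemma}\label{small.lem}
Fix $d$. For each $n$ in an infinite set of positive integers, let $p_n$ be a polynomial in $d$ variables, of degree at most $n$ in each, with a coefficient of modulus at least $M_n>0$. For almost every $w$ on the unit torus, $|p_n(w)|\geq M_n(2n^3)^{-dn}$ for all sufficiently large $n$ in the set.
\end{lemma}

\begin{proof}
Let $0<u\leq1/2$. First suppose that $p(w)=c\prod_{i=1}^l(w-w_i)$, with $l\leq n$, has a coefficient of modulus at least $M$. Expanding the product gives $M\leq2^n|c|\prod_i\max(1,|w_i|)$. For $|w|=1$ we have $|w-w_i|\geq u\max(1,|w_i|)$ unless $|w-w_i|<2u$. The latter holds on a set of normalised measure at most $2u$. Thus $|p(w)|\geq M(u/2)^n$ outside a set of measure at most $2nu$.

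In $d$ variables, apply this to the first variable in the coefficient of a suitable monomial in the others, and repeat. By Fubini's theorem, $|p_n|\geq M_n(u/2)^{dn}$ outside a set of measure at most $2dnu$. Take $u=n^{-3}$ and use the Borel--Cantelli lemma.
\end{proof}

\section{Unlabelled Orders}
\label{unlab.app}

Symmetry factors are at most $n!$, but they can change an oscillatory sum by far more. Let $\widetilde Z_n(\gamma)$ be the sum in Eqn.~(\ref{Z.eq}) with each isomorphism class counted once.

\begin{theorem}
For every interval action with $z$ outside a fixed countable set, and for almost every $\gamma$, we have $\limsup_nn^{-2}\ln|\widetilde Z_n(\gamma)|>0$.
\end{theorem}

\begin{proof}
Put $h(l)=l^{-1}\ln|1+z^l|$, with $\ln 0=-\infty$. Some power of $z$ is close to $1$, and $h(l)\leq l^{-1}\ln2$, so $h$ has a positive maximum. A tie between $l\neq l'$ requires $|1+z^l|^{2l'}=|1+z^{l'}|^{2l}$. This trigonometric polynomial equation fails at $z=1$, so it has finitely many solutions. Outside a countable set of $z$, the maximiser $L$ is therefore unique, and $h(l)\leq h(L)-\delta$ for some $\delta>0$ and all $l\neq L$.

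Fix an integer $p$ with $p^{1/L}(1-e^{-\delta})>1$. Let $m\to\infty$ through multiples of $L$, and put $a=pm$. Let $V(a,m)$ be the sum of $z^{e(G)}$ over unlabelled bipartite graphs with distinguished sides of sizes $a$ and $m$. By the weighted Burnside lemma (compare \cite{harary}),
\begin{equation}
V(a,m)=\frac1{a!\,m!}\sum_{\sigma\in S_a,\ \pi\in S_m}\ \prod_O\bigl(1+z^{|O|}\bigr),
\end{equation}
where $O$ runs over the orbits of $(\sigma,\pi)$ on $[a]\times[m]$. A cell whose coordinates lie in cycles of lengths $l,l'$ has an orbit of size $\mathrm{lcm}(l,l')$. Call it \emph{bad} if this size is not $L$. After division by $(1+z^L)^{am/L}$, a term with no bad cells equals $1$, and a term with $b$ bad cells has modulus at most $e^{-\delta b}$.

For $l\neq L$, let $c_l$ and $c'_l$ be the numbers of $l$-cycles of $\sigma$ and $\pi$. Put $s=\sum_{l\neq L}lc_l$, $x_l=a^{l/L}/l$ and $y_l=m^{l/L}/l$. Let $\nu_a$ be the number of permutations of $[a]$ consisting only of $L$-cycles. If $L\mid s$ and $s\leq a$, the number of $\sigma$ with given $(c_l)$ is
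\begin{equation}
\nu_a\prod_{l\neq L}\frac{x_l^{c_l}}{c_l!}\ \prod_{0\leq i<s/L}\Bigl(1-\frac{iL}a\Bigr),
\label{cycles.eq}
\end{equation}
and otherwise it is zero. The same holds for $\pi$, with $m$ and $y_l$ in place of $a$ and $x_l$.

Let $\Delta$ be the set of divisors of $L$ other than $L$, and put $\Pi=\prod_{l\in\Delta}e^{x_l}$. Call $(\sigma,\pi)$ \emph{principal} if all cycle lengths of $\sigma$ divide $L$ and $\pi$ consists of $L$-cycles. Principal pairs have no bad cells. To count them for $L\geq2$, regard the $c_l$ with $l\in\Delta$ as independent Poisson variables of means $x_l$. The probability that $L\mid s$ tends to $1/L$, since $x_1\to\infty$. The probability that $s>2L^2\sqrt a$ is at most $1/(2L)$, since $\mathbb Es\leq L\sqrt a$. For $s\leq 2L^2\sqrt a$ the last product in Eqn.~(\ref{cycles.eq}) is bounded below. Hence there are at least $c_*\nu_a\nu_m\Pi$ principal pairs for large $m$, with $c_*>0$ fixed. For $L=1$ this is immediate.

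For any pair the number of bad cells is at least
\begin{equation}
\sum_{l\in\Delta}c_lc'_l+\frac m2\sum_{l\nmid L}l\,(c_l+c'_l).
\end{equation}
Drop the last product in Eqn.~(\ref{cycles.eq}) and the conditions on $s$, and sum over the cycle counts. The normalised terms that are not principal have total modulus at most
\begin{equation}
\nu_a\nu_m\Biggl[\ \prod_{l\in\Delta}\Bigl(e^{x_l}+e^{y_l+x_le^{-\delta}}\Bigr)\,
\exp\Bigl(\sum_{l\nmid L}(x_l+y_l)e^{-\delta ml/2}\Bigr)-\Pi\Biggr].
\end{equation}
By the choice of $p$, $y_l-(1-e^{-\delta})x_l\to-\infty$ for $l\in\Delta$. The sum over $l\nmid L$ tends to zero. The bracket is therefore $o(\Pi)$, and $|V(a,m)|\geq e^{h(L)am-O(m\ln m)}$.

Deleting the isolated vertices on the first side writes $V(a,m)$ as the sum, over $0\leq a'\leq a$, of the unlabelled amplitudes with $n=a'+m$ and $(P_0,P_1,F_0)=(a',0,m)$. One of these has modulus at least $|V(a,m)|/(a+1)$, and it has $m\leq n\leq(p+1)m$. So for some $c>0$ and infinitely many $n$, $\widetilde Z_n$ has a coefficient of modulus at least $e^{cn^2}$. Lemma \ref{small.lem} completes the proof.
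\end{proof}

\end{document}
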